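# On the Exact Cost of an Uninformed Transmitter in the Distortion SNR Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex Gaussian source is sent over $L$ blocks of an $M\times N$ MIMO channel known only to the receiver, with $b$ channel uses per sample. We determine the factor by which the bandwidth must grow for one code to match the distortion exponent of an informed transmitter at every channel realization. It depends only on $J=L\min(M,N)$ and equals
$$C_J=\inf_{x>0}\frac{x\,(e^x+J-1)}{e^x-1}.$$
Every larger factor is achieved by a single mapping of finite length that depends on neither the SNR nor the fading law. No smaller factor is achieved by any code, even with SNR-dependent design and unbounded length. The converse rests on a new inequality for submodular functions. For Rayleigh fading with $\min(M,N)=1$, we show that the full exponent $MNL$ is achievable if and only if $b\ge MNL\,C_L$, whereas the known sufficient condition was $b>MNL^2$. For $L\ge3$ we also find the law by which the optimal exponent approaches $MNL$, which has an essential singularity at the threshold. For all other Rayleigh channels we locate the threshold within a factor smaller than two.

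## I. Introduction

### A. Problem Statement

A source vector $S$ has $K$ i.i.d. $\mathcal{CN}(0,1)$ entries. A code of bandwidth ratio $b$ maps it to $X=(X_1,\dots,X_L)$, where $X_l\in\mathbb C^{M\times T/L}$, $T\le bK$ and $\mathbb E\|X\|^2\le MT$. Unmarked norms are Frobenius norms. The receiver knows $G=(G_1,\dots,G_L)$ and observes
$$Y_l=G_lX_l+W_l,\qquad l=1,\dots,L,$$
where $G_l\in\mathbb C^{N\times M}$ and the noise entries are i.i.d. $\mathcal{CN}(0,1)$. Let $D(G)$ be the mean squared error per sample at the realization $G$. Put $m=\min(M,N)$, $n=\max(M,N)$, $J=Lm$, and
$$I(G)=\frac1L\sum_l\ln\det(\mathrm I+G_lG_l^{\mathsf H}).$$

If the transmitter knows $G$, the least distortion is $e^{-bI(G)}$ up to a constant factor. Call a code **$\eta$-universal** if
$$\sup_G D(G)\,e^{\eta bI(G)}<\infty .$$
On every channel, such a code is within a constant factor of an informed transmitter with bandwidth ratio $\eta b$.

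On a fading channel, $G_l=\sqrt{\rho/M}\,H_l$ with $H$ random. The distortion SNR exponent of a family of codes indexed by $\rho$ is $\liminf_{\rho\to\infty}-\ln\mathbb E D(G)/\ln\rho$. Its supremum over all families, with arbitrary block lengths, is $a^\star(b)$. It is at most the exponent $a_{IT}(b)$ of $\mathbb E e^{-bI(G)}$. We ask how much bandwidth makes up for the transmitter's ignorance.

### B. Prior Work

The exponent was introduced by Laneman *et al.* [2]. For i.i.d. Rayleigh fading, Caire and Narayanan [3] and Gündüz and Erkip [4] computed
$$a_{IT}(b)=\sum_{i=1}^m\min(b,Ld_i),\qquad d_i=n+m+1-2i. \tag{1}$$
This bound is tight when $J=1$ [4]. Bhattad, Narayanan and Caire [1] showed that superposition coding meets it for $b<(n-m+1)/m$ and for $b>MNL^2$. They also proposed the Box scheme, which combines time layers with superposition layers, and left its optimization open. The only general converse in these works is (1), which allows the full exponent $MNL$ as soon as $b\ge L(n+m-1)$.

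In channel coding, one family of codes achieves the diversity multiplexing tradeoff [5] for every fading law. Tavildar and Viswanath [6] characterized such codes by a criterion on the singular values of codeword differences, which we use within each layer. For analog sources, Taherzadeh and Khandani [7] obtained the optimal scaling on the scalar channel with a single mapping. Taherzadeh and Poor [8] showed that a single mapping loses performance on MIMO channels, but did not determine the loss.

Our converse builds on three earlier ideas.

- Conditioning on noisy copies of the source is due to Ozarow [9]. It was developed for broadcasting by Reznic, Feder and Zamir [10] and by Tian, Diggavi and Shamai [11].
- Chains of entropy inequalities along fractional covers come from multilevel diversity coding [12], [13].
- Our covers have the shape of the extremal coupling of Wang and Wang [14]: a constant-sum part, and a part in which one large coordinate faces equal small ones. For $J\ge3$, the resulting constant $C_J$ is the one that Vovk and Wang [15] found for the harmonic mean of $J$ dependent p-values.

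The main new step is to construct the constant-sum parts so that the whole continuum of covers is ordered for every symmetric submodular function.

### C. Main Results

Throughout,
$$\varphi(x)=\frac{x(e^x+J-1)}{e^x-1},\qquad C_J=\inf_{x>0}\varphi(x).$$
Thus $C_1=1$ and $C_2=2$. For $J\ge3$ there is a unique minimizer $x_J$ (Appendix A), and we write
$$R=e^{x_J},\qquad \xi=\frac{R-J+1}{R+J-1}>0,\qquad \kappa_J=\pi\sqrt{\xi x_J/2}.$$

1. For all $M,N,L,b$ and every $\eta<1/C_J$, there is an $\eta$-universal code (Theorem II.1). Hence $a^\star(b)\ge a_{IT}(b/C_J)$ for every fading law.
2. For $\eta>1/C_J$ there is no such code. Even codes designed for a given SNR range miss the target by a power of the SNR (Theorem III.2).
3. For Rayleigh fading, the threshold $b^\star$ at which $a^\star$ reaches $MNL$ satisfies $LnC_J\le b^\star\le L(n+m-1)C_J$. It is therefore exactly $nLC_L$ when $m=1$ (Theorem IV.1).
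4. For Rayleigh fading with $m=1$ and $L\ge3$, as $b\uparrow b^\star$ (Theorem IV.2),
$$a^\star(b)=nL-\exp\left(-\frac{\kappa_L+o(1)}{\sqrt{1-b/b^\star}}\right).$$

We do not determine the Rayleigh exponent at every intermediate $b$.

### D. Organization of the paper

Section II presents the scheme and Section III the converse. Section IV treats Rayleigh fading, Section V gives examples, and Section VI concludes. Two calculations are deferred to the Appendix.

## II. Proposed Scheme

The scheme has the architecture of the Box scheme of [1], with a new allocation of powers and rates. Fix integers $N_t\ge1$ and $T_0\ge M+3$. There are $N_t$ time slots, each occupying $T_0$ uses of every block. Thus $T=LN_tT_0$, and we take $K=\lceil T/b\rceil$. In the two lemmas below, implied constants depend only on $M,N,L,b,N_t,T_0$.

**Lemma II.1.** For each $\theta>0$ there is a subset $\mathcal C_\theta$ of the unit ball of $(\mathbb C^{M\times T_0})^L$, of size a power of two, with $\ln|\mathcal C_\theta|\ge(T_0-M)\theta-O(1)$, such that the difference $\Delta$ of any two distinct points satisfies
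$$\prod_l\det(\Delta_l\Delta_l^{\mathsf H})\ge4^{LM+3}e^{-\theta}. \tag{2}$$

*Proof.* For a standard Gaussian $\Delta_l$, the determinant is a product of independent Gamma variables of shapes $T_0-M+1,\dots,T_0$. It therefore has a finite moment of order $-(T_0-M)$. By Markov's inequality, the points with $\|\Delta\|\le2$ that violate (2) have volume $O(e^{-(T_0-M)\theta})$. Choose codewords greedily, then discard at most half of them. ∎

Choose levels $0\le s_0<s_1<\cdots$ and put
$$\theta_i=s_{i+N_t}-s_i,\qquad r_i=Js_i+\theta_i=s_{i+N_t}+(J-1)s_i .$$
We require $\theta_i\ge\ln4$. The number of layers may be finite or infinite.

For each of the $2K$ real source components $u$, expand $\frac12+\frac1\pi\arctan u$ in binary. Interleave these expansions, most significant bits first. Layer $i$ takes the next $\log_2|\mathcal C_{\theta_i}|$ bits and adds $e^{-s_i/2}$ times the corresponding codeword to slot $i\bmod N_t$. Each slot has norm at most $2$, so the power constraint holds.

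**Lemma II.2.** Write $I=I(G)$. Let $i^*$ be the number of layers with
$$r_i<LI-J\ln(1+16bI)-LM\ln10,$$
and let $Q=\sum_{i<i^*}\ln|\mathcal C_{\theta_i}|$. Then $D(G)=O(e^{-\min(bI,\,Q/K)})$.

*Proof.* Suppose two bit strings first differ in layer $i$. In the slot of that layer, their signals differ by $e^{-s_i/2}\tilde\Delta$, where $\tilde\Delta=\Delta+E$, the matrices $\Delta$ satisfy (2), and $\|E\|\le4e^{-\theta_i/2}$.

The singular values of the $\Delta_l$ are at most $2$. By (2), they are therefore at least $8e^{-\theta_i/2}$, and adding $E$ changes each by at most half. So the singular values of the $\tilde\Delta_l$ are at most $3$, and $\prod_l\det(\tilde\Delta_l\tilde\Delta_l^{\mathsf H})\ge e^{-\theta_i}$.

Put $z^2=1+16bI$ and suppose the two noiseless received signals are within distance $z$. Let $\sigma_{l,1}\ge\dots\ge\sigma_{l,M}\ge1/3$ be the singular values of the pseudoinverse $\tilde\Delta_l^+$. Since $G_l=(G_l\tilde\Delta_l)\tilde\Delta_l^+$, the $j$th singular value of $G_l$ satisfies
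$$1+\sigma_j(G_l)^2\le10z^2e^{s_i}\sigma_{l,j}^2\qquad(j\le m).$$
Also $1\le10\sigma_{l,j}^2$ for $j>m$. Multiplying these inequalities gives $e^{LI}\le10^{LM}z^{2J}e^{r_i}$, so $i\ge i^*$.

Hence the first $i^*$ layers are decoded correctly whenever $\|W\|\le z/2$. The complementary event is independent of the source and has probability at most $2^{NT}e^{-z^2/8}=O(e^{-2bI})$.

The receiver uses $k=\lfloor\min(bI,Q/K)/\ln4\rfloor$ bits of each component and outputs the point $\hat u$ of the indicated cell that is closest to zero. If the bits are correct, $|u-\hat u|\le\pi2^{-k}(1+u^2)$. In every case $|\hat u|\le2^k$. The distortion is thus $O(4^{-k}+4^ke^{-2bI})=O(4^{-k})$. ∎

**Theorem II.1.** For all $M,N,L$, $b>0$ and $0<\eta<1/C_J$, there is an $\eta$-universal code of finite length.

*Proof.* Choose $x>0$ with $\eta\varphi(x)<1$, and set $s_i=s_0e^{xi/N_t}$ with $s_0$ large. Then $\theta_i=(e^x-1)s_i$ and $r_i=(e^x+J-1)s_i$, so
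$$\sum_{i<i^*}\theta_i=\frac{x\,(r_{i^*}-r_0)}{\varphi(x)(e^{x/N_t}-1)}.$$
Moreover, $i^*=O(\ln(2+I))$ and $r_{i^*}\ge LI-O(\ln(2+I))$. Therefore
$$\frac QK\ge\frac{L(T_0-M)\,x}{K\varphi(x)(e^{x/N_t}-1)}\,I-O(\ln(2+I)).$$
As $N_t,T_0\to\infty$, the coefficient of $I$ tends to $b/\varphi(x)>\eta b$. Fix $N_t$ and $T_0$ large enough and apply Lemma II.2. ∎

**Corollary II.1.** For every fading law, $a_{IT}(b/C_J)\le a^\star(b)\le a_{IT}(b)$.

*Proof.* An $\eta$-universal code has exponent at least $a_{IT}(\eta b)$. By Jensen's inequality, this is at least $\eta C_J\,a_{IT}(b/C_J)$. Let $\eta\uparrow1/C_J$. ∎

## III. Converse

For $\beta\in[0,\infty)^J$, write $|\beta|=\sum_j\beta_j$. A function $f$ is *submodular* if $f(\beta)+f(\beta')\ge f(\beta\vee\beta')+f(\beta\wedge\beta')$. For smooth $f$, this means $\partial_i\partial_jf\le0$ for $i\ne j$.

### A. The Information Profile of a Code

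Take any sequence of codes indexed by $\rho\to\infty$. Let $V=(V_1,\dots,V_L)$ be random $M\times m$ matrices with orthonormal columns, independent of $(S,X)$. For $j=(l,i)$, let $\mathbf x_j$ be row $i$ of $V_l^{\mathsf H}X_l$. Let $Z_0$ and the $Z_j$ be independent standard complex vector Brownian motions.

For $\beta\in[0,1]^J$ and $t\ge0$, define the observations
$$Y_\beta=\big(\gamma\mathbf x_j+Z_j(\gamma):\gamma\le\rho^{\beta_j}\big)_j,\qquad U_t=\big(\gamma S+Z_0(\gamma):\gamma\le\rho^t\big).$$
The endpoint of each path is a sufficient statistic. So $Y_\beta$ is equivalent to the output of the channel $G_l=\operatorname{diag}_i(\rho^{\beta_{l,i}/2})V_l^{\mathsf H}$, padded with zero rows. Let $D_\rho(\beta)$ be the minimum mean squared error per sample given $(Y_\beta,V)$.

**Lemma III.1.** Suppose $D_\rho(\beta)\le\rho^{-\tau(\beta)+o(1)}$ for each $\beta$. Then there is a Lipschitz function $F(t,\beta)$ such that

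1. $F(t,\cdot)$ is submodular and $0\le F(t,\beta)\le b|\beta|/L$;
2. $F(t,\beta)-F(t',\beta)=t'-t$ whenever $0\le t\le t'\le\tau(\beta)$.

We call such an $F$ a *profile with demand* $\tau$.

*Proof.* Put $F_\rho(t,\beta)=I(X;Y_\beta\mid U_t,V)/(K\ln\rho)$. Increments of the channel paths over disjoint intervals, or in different coordinates, are conditionally independent given $(X,U_t,V)$. Mutual information is submodular in a set of conditionally independent observations, so $F_\rho(t,\cdot)$ is submodular.

At SNR $\gamma$, the vector $\mathbf x_j$ is known with mean squared error at most $1/\gamma$ per entry. Raising that SNR to $\gamma'$ therefore adds at most $(T/L)\ln(\gamma'/\gamma)$ nats. So $F_\rho$ is $(b/L)$-Lipschitz in each $\beta_j$. The power constraint gives $F_\rho(t,0)=O(1/\ln\rho)$.

For $t\le t'$, the chain rule gives
$$\begin{aligned}K\ln\rho\,[F_\rho(t,\beta)-F_\rho(t',\beta)]&=I(U_{t'};Y_\beta\mid U_t,V)\\&=K\ln\frac{1+\rho^{t'}}{1+\rho^{t}}-I(S;U_{t'}\mid U_t,Y_\beta,V).\end{aligned}$$
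Thus $F_\rho$ is $1$-Lipschitz in $t$. The last mutual information is at most $K\ln(1+\rho^{t'}D_\rho(\beta))$, which is $o(K\ln\rho)$ if $t'\le\tau(\beta)$. Take a locally uniform subsequential limit, using the Arzelà–Ascoli theorem. ∎

### B. An Inequality for Submodular Functions

In this subsection, $J\ge2$ is any integer. Let $f$ be smooth, symmetric and submodular. For $0<w\le v$, put $\theta=v-w$. For $1\le k\le J$, let $\mathbb E_k$ denote the average over
$$\beta=w\mathbf 1+(y_1,\dots,y_k,0,\dots,0),$$
where $y$ is uniform on the simplex $\{y\ge0,\ |y|=\theta\}$. All these points have $|\beta|=v+(J-1)w$. Define
$$\Phi_0=f(w\mathbf 1),\qquad h=\partial_1f(w\mathbf 1)=\frac{\Phi_0'}J,\qquad\Phi_k=\mathbb E_kf,\qquad A_k=\frac{\theta^{k-1}}{k!}(\Phi_k-\Phi_0).$$

**Lemma III.2.** As functions of $(w,v)$,
$$\partial_vA_k\le A_{k-1}\quad(2\le k\le J),\qquad \partial_wA_k\le-\frac{\theta^{k-1}}{(k-1)!}\,h\quad(1\le k\le J). \tag{3}$$

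*Proof.* Put $\Psi_k=\frac{\theta^{k-1}}{(k-1)!}\mathbb E_k\partial_1f$, and let $k\ge2$. For $\beta=w\mathbf 1+y$ with $y$ supported on the first $k-1$ coordinates, two uses of submodularity give
$$f(\beta)-\Phi_0\ge\sum_{i<k}\int_0^{y_i}\partial_if(\beta-se_i)\,ds\ge\sum_{i<k}\int_0^{y_i}\partial_if(\beta-se_i+se_k)\,ds .$$
Apply $\mathbb E_{k-1}$. Splitting $y_i$ into $(y_i-s,s)$ parametrizes the simplex with $k$ coordinates, with unit Jacobian. By symmetry, the right side becomes $\theta\,\mathbb E_k\partial_1f$. Hence $A_{k-1}\ge\Psi_k$.

Next,
$$kA_k=\int_{y'\in\mathbb R_+^{k-1},\,|y'|\le\theta}\big[f(w\mathbf 1+(\theta-|y'|,y',0))-\Phi_0\big]dy' .$$
Differentiating in $v$ gives $k\,\partial_vA_k=(k-1)A_{k-1}+\Psi_k$. Therefore $\Psi_k\le\partial_vA_k\le A_{k-1}$. Also $\partial_vA_1=\Psi_1$.

Finally, $\partial_jf(\beta)\le h$ for $j>k$ on the support of $\mathbb E_k$. Hence, for every $k\ge1$,
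$$(\partial_w+\partial_v)A_k=\frac{\theta^{k-1}}{k!}\Big(\sum_j\mathbb E_k\partial_jf-Jh\Big)\le\Psi_k-\frac{\theta^{k-1}}{(k-1)!}h .$$
Subtracting $\partial_vA_k\ge\Psi_k$ completes the proof. ∎

We combine these inequalities using a weight $P(s)=\psi(\ln s)/s$. Call $P$ *admissible* if $\psi$ is smooth and positive and $|\psi^{(j)}|\le\delta\psi$ for $1\le j\le J+1$, where $\delta$ is sufficiently small in terms of $J$. Only Theorem IV.2 needs a weight other than $P(s)=1/s$.

Write $p_k=(-1)^kP^{(k)}$, which is positive for $k\le J+1$. Its argument is $v$ unless another is shown. Define the Taylor polynomials
$$\Sigma_1=\sum_{k=2}^Jp_{k-1}\frac{\theta^{k-1}}{(k-1)!},\qquad\Sigma_2=\sum_{k=2}^Jp_{k-1}\frac{\theta^k}{k!}.$$
Differentiating and telescoping,
$$\partial_v\Sigma_1=p_1-\frac{p_J\theta^{J-1}}{(J-1)!},\qquad\partial_v\Sigma_2=p_1\theta-\frac{p_J\theta^J}{J!},\qquad\partial_w\Sigma_2=-\Sigma_1. \tag{4}$$
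For $J\ge3$, put
$$\lambda=\frac{\theta\,[P(w)-P(v)-\Sigma_1]-J\big[\int_w^vP-\theta P(v)-\Sigma_2\big]}{J\Sigma_2-\theta\Sigma_1}. \tag{5}$$
The following facts are proved in Appendix A.

**Lemma III.3.** Let $J\ge3$ and let $P$ be admissible. On the cone $w<v\le2Rw$ we have $\partial_w\lambda<0<\partial_v\lambda$, and $\lambda$ extends smoothly to $v=w$ with value $0$. For each $r>0$, the line $v+(J-1)w=r$ has exactly one point $(w_r,v_r)$ in the cone at which $\lambda=1$. Both of its coordinates increase strictly with $r$, and
$$v_r/w_r=R+O(\delta),\qquad p_1(w_r)\ge(J-1)^2p_1(v_r). \tag{6}$$

Put $\chi=(1-\lambda)^+$ on this cone and $\chi=0$ for $v>2Rw$. For $J=2$, put $\chi=0$ and $w_r=v_r=r/2$; the inequality in (6) then holds with equality. In both cases,
$$0\le\chi\le1,\qquad\partial_w\chi\ge0\ge\partial_v\chi .$$

**Theorem III.1.** For admissible $P$, there are finite positive measures $\mu_r$, $r>0$, with the following properties.

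1. $\mu_r$ is supported on $\{|\beta|\ge r\}$. It is the sum of a measure on $\{|\beta|=r\}$ and a measure on points $(v,w,\dots,w)$ with $w\le w_r$, under which $v$ has density $p_1$ on $[v_r,\infty)$.
2. The mass $|\mu_r|$ is the mean of $P$ over $[w_r,v_r]$, read as $P(r/2)$ when $J=2$. For $P(s)=1/s$, it equals $C_J/r$.
3. For every bounded, Lipschitz, nonnegative, symmetric submodular $f$ on $[0,\infty)^J$, the integral $\int f\,d\mu_r$ is nonincreasing in $r$.

*Proof.* We write $\int f\,d\mu_r$ as a line integral and apply Green's theorem. Convolution with a symmetric mollifier allows us to assume that $f$ is smooth. Put
$$\Lambda=\frac{P(w)-P(v)-\chi\Sigma_1}J,\qquad\Omega=\sum_{k=2}^Jp_{k-1}A_k,$$
$$\omega=\Omega\,d\chi-\big[(1-\chi)p_1A_1+\chi p_JA_J\big]dv-\Phi_0\,d\Lambda .$$
Let $\Gamma_r$ be the following path in the $(w,v)$ plane. It descends from $v=\infty$ to $(w_r,v_r)$ along the arc on which $P(w)+(J-1)P(v)$ is constant. It then follows the segment $v+(J-1)w=r$ to $(r/J,r/J)$. For $J=2$ the segment is empty. Along $\Gamma_r$, the coordinate $w$ increases and $v$ decreases.

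*The arc.* Here $\chi=0$ and $d\Lambda=p_1\,dv$, so
$$\omega=-f(v,w,\dots,w)\,p_1\,dv .$$
This integrates $f$ against a positive measure of mass $P(v_r)$. Since $P^{-1}$ is convex, $v+(J-1)w$ is a convex function of the parameter $P(v)\in(0,P(v_r)]$. Its derivative at the right endpoint is $(J-1)^2/p_1(w_r)-1/p_1(v_r)$, which is nonpositive by (6). Thus $|\beta|\ge r$ on the arc.

*The segment.* Here $\chi=1-\lambda$, and (5) says that
$$\theta\Lambda=\int_w^vP-\theta P(v)-\chi\Sigma_2. \tag{7}$$
Differentiate (7) along the segment, using (4) and $d\theta=-J\,dw$. The terms $-J\Lambda\,dw$ on the two sides cancel, leaving
$$-d\Lambda=\frac{\Sigma_2}\theta\,d\chi-\Big[(1-\chi)p_1+\chi p_J\frac{\theta^{J-1}}{J!}\Big]dv .$$
Substituting this into $\omega$ removes $\Phi_0$:
$$\omega=\sum_{k=2}^Jp_{k-1}\frac{\theta^{k-1}}{k!}\Phi_k\,d\chi-\Big[(1-\chi)p_1\Phi_1+\chi p_J\frac{\theta^{J-1}}{J!}\Phi_J\Big]dv .$$
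Since $d\chi\ge0$ and $dv\le0$, this integrates $f$ against a positive measure on $\{|\beta|=r\}$. Its mass is $\int(-d\Lambda)=\Lambda(w_r,v_r)$.

Let $\mu_r$ be the sum of the two measures, which do not depend on $f$. Property 1 holds by construction. The total mass is $P(v_r)+\Lambda(w_r,v_r)$, so (7) with $\chi=0$ gives property 2. For $P=1/s$, the mean is $\varphi(\ln(v_r/w_r))/r=C_J/r$.

*Monotonicity.* With subscripts $w,v$ denoting partial derivatives, the coefficient of $dw\wedge dv$ in $d\omega$ is
$$\chi_w\,(p_1A_1-p_JA_J-\Omega_v)+\chi_v\Omega_w-(1-\chi)p_1\partial_wA_1-\chi p_J\partial_wA_J-Jh\Lambda_v .$$
By (3),
$$\Omega_v\le\sum_{k=2}^J(p_{k-1}A_{k-1}-p_kA_k)=p_1A_1-p_JA_J,\qquad\Omega_w\le-h\Sigma_1 .$$
The coefficient is therefore at least
$$h\Big[-\chi_v\Sigma_1+(1-\chi)p_1+\chi\frac{p_J\theta^{J-1}}{(J-1)!}-J\Lambda_v\Big],$$
which is zero by (4) and the definition of $\Lambda$.

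Let $r<r'$. The paths $\Gamma_r$ and $\Gamma_{r'}$ are disjoint. Indeed, their open segments are parallel and lie in $\{\chi>0\}$, while their arcs lie in $\{\chi=0\}$ on different level sets of $P(w)+(J-1)P(v)$.

Consider the region between the two paths, bounded below by the diagonal $v=w$ and above by a line $v=\bar v$ with $\bar v$ large. Apply Green's theorem on each side of the curve $\lambda=1$. The integrals along that curve cancel, because $\chi$ vanishes identically on it. Along the diagonal $\omega=0$, because $A_k=\Lambda=0$ there. On the top edge, $\omega=\Phi_0\,p_1(w)\,dw/J$. Hence
$$\int_{\Gamma_r\cap\{v\le\bar v\}}\omega-\int_{\Gamma_{r'}\cap\{v\le\bar v\}}\omega\ \ge\ \frac1J\int_{\rm top}\Phi_0\,p_1(w)\,dw\ \ge0,$$
where the last integral runs in the direction of increasing $w$. Let $\bar v\to\infty$. ∎

### C. Optimality of the Proposed Scheme

**Lemma III.4.** Suppose a profile in $J$ variables has demand $g(|\beta|-c)$, where $g>0$ and $0<c<1$. Put $B=b/(Lg)$ and $\ell=\ln(1/c)$. If $J\ge2$, then for every admissible $P$,
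$$\int_c^1|\mu_r|\,dr\le B\Big(2c|\mu_c|+\int_c^1P\Big). \tag{8}$$
In particular, $B\ge C_J\ell/(\ell+2C_J)$. If $J=1$, then $B\ge1-c$. In both cases the lower bound on $B$ tends to $C_J$ as $c\to0$.

*Proof.* For $J=1$, use $g(1-c)\le F(0,1)\le b/L$.

For $J\ge2$, average $F$ over permutations of the coordinates. This preserves the demand. For $c\le r\le1$, put
$$f_r(\beta)=F\big(g(r-c),\beta\wedge\mathbf 1\big)/g .$$
Each $f_r$ satisfies the hypotheses of Theorem III.1. If $r<r'\le1$ and $|\beta|\ge r'$, then $|\beta\wedge\mathbf 1|\ge r'$, so $f_r(\beta)-f_{r'}(\beta)=r'-r$. Consequently,
$$\int f_r\,d\mu_r\ge\int f_r\,d\mu_{r'}=\int f_{r'}\,d\mu_{r'}+(r'-r)|\mu_{r'}| .$$
Summing over finer and finer partitions of $[c,1]$ gives $\int_c^1|\mu_r|\,dr\le\int f_c\,d\mu_c$.

Now $f_c(\beta)\le B|\beta\wedge\mathbf 1|$. On the segment part of $\mu_c$, we have $|\beta|=c$. On the arc part, $|\beta\wedge\mathbf 1|\le2c+(\min(v,1)-c)^+$. The last term integrates against $p_1\,dv$ to $\int_c^1P$, which proves (8). The choice $P=1/s$ gives $C_J\ell\le B(2C_J+\ell)$. ∎

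**Theorem III.2.** Fix $M,N,L$, $b>0$ and $\eta>1/C_J$. There is $\varepsilon>0$ such that, for all large $\rho$, every code of every block length has a channel $G$ with
$$\max_l\|G_l\|_{\rm op}^2\le\rho\qquad\text{and}\qquad D(G)>\rho^{\varepsilon}e^{-\eta bI(G)} .$$
Hence the supremum of $\eta$ over $\eta$-universal codes is exactly $1/C_J$.

*Proof.* Suppose the assertion fails for a given $\varepsilon$ along a sequence $\rho\to\infty$. The channel associated with $Y_\beta$ has $LI(G)\ge|\beta|\ln\rho$. Lemma III.1 then gives a profile with demand $g(|\beta|-\varepsilon/g)$, where $g=\eta b/L$. Here $B=1/\eta<C_J$, which contradicts Lemma III.4 when $\varepsilon$ is small. The last statement follows with Theorem II.1. ∎

## IV. Rayleigh Block Fading Channels

Let the entries of $H_1,\dots,H_L$ be i.i.d. $\mathcal{CN}(0,1)$, and put $b^\star=\inf\{b:a^\star(b)=MNL\}$.

**Lemma IV.1.** If a family of codes has exponent at least $a$, then for each $1\le k\le m$ there is a profile in $Lk$ variables with demand $(n+m-k)|\beta|-(MNL-a)$.

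*Proof.* By unitary invariance, the right singular vectors $V_l$ of $H_l$ may be taken uniformly distributed and independent of the other factors of the singular value decomposition. Use this $V$ in Section III-A. Then $D_\rho(\beta)$ is invariant under permutations within each block, so we may assume $\beta_{l,1}\ge\dots\ge\beta_{l,m}$.

Consider the event that $\sigma_i(G_l)^2\le\rho^{\beta_{l,i}}$ for all $l$ and $i$. By the eigenvalue asymptotics of [5], its probability is $\rho^{-\sum_{l,i}d_i(1-\beta_{l,i})+o(1)}$. On this event, the channel output is a degraded version of $Y_\beta$. So $\mathbb ED(G)$ is at least this probability times $D_\rho(\beta)$. Since $\sum_id_i=MN$, Lemma III.1 applies with
$$\tau(\beta)=a-MNL+\sum_{l,i}d_i\beta_{l,i}.$$

Set all but $k$ coordinates of each block to zero. The mean of $d_1,\dots,d_k$ is $n+m-k$. Chebyshev's sum inequality therefore gives $\sum_{l,i}d_i\beta_{l,i}\ge(n+m-k)|\beta|$. ∎

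**Theorem IV.1.** For all $M,N,L$,
$$\max_{1\le k\le m}L(n+m-k)\,C_{Lk}\ \le\ b^\star\ \le\ L(n+m-1)\,C_{Lm}. \tag{9}$$
If $m=1$, then $a^\star(b)=nL$ if and only if $b\ge nLC_L$.

*Proof.* By Corollary II.1 and (1), $a^\star(b)=MNL$ whenever $b\ge L(n+m-1)C_{Lm}$. Conversely, suppose $a^\star(b)=MNL$. Apply Lemmas IV.1 and III.4 with $g=n+m-k$, and let $a\uparrow MNL$. This gives $b/(Lg)\ge C_{Lk}$. ∎

The choice $k=m$ shows that the two sides of (9) differ by a factor of at most $1+(m-1)/n<2$. This factor tends to $1$ as $n\to\infty$. Hence, for every $L$ and $m$, the constant in Corollary II.1 is the best possible one independent of $n$, even among i.i.d. Rayleigh channels.

The same scheme and converse also agree to the next order below the threshold.

**Theorem IV.2.** Let $m=1$ and $L\ge3$. As $b\uparrow b^\star=nLC_L$,
$$\ln\frac1{nL-a^\star(b)}\sim\frac{\kappa_L}{\sqrt{1-b/b^\star}} .$$

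*Proof.* Here $J=L$. Put $B=b/(nL)$.

*Achievability.* By Appendix A, $\varphi'(x_L)=0$ and $\varphi''(x_L)=C_L\xi/x_L>0$. For $B$ just below $C_L$, the equation $\varphi(\zeta)=B$ therefore has a complex root $\zeta=\alpha+\mathrm i\nu$ with
$$\alpha\to x_L,\qquad\nu\sim\sqrt{2x_L(1-b/b^\star)/\xi}.$$
Put $s(y)=\operatorname{Im}e^{\zeta y}$ and $r(y)=s(y+1)+(L-1)s(y)$. The equation for $\zeta$ implies
$$r'(y)=B\,[s(y+1)-s(y)]. \tag{10}$$

Let $\bar y=\lfloor\pi/\nu-1/\alpha\rfloor-2$. We have $s'(y)=|\zeta|e^{\alpha y}\sin(\nu y+\arg\zeta)$ and $0<\arg\zeta\le\nu/\alpha$, so $s$ increases on $[0,\bar y+1]$. Also $r(0)=e^\alpha\sin\nu$ and $r(\bar y)\ge s(\bar y)\ge e^{\alpha\bar y}\sin\nu$. Thus $c=Lr(0)/r(\bar y)$ satisfies
$$\ln\frac1c\ge\frac{\pi\alpha}\nu-O(1)=\frac{\kappa_L+o(1)}{\sqrt{1-b/b^\star}}. \tag{11}$$

Now fix $b$. Use the scheme of Section II with $N_t\bar y$ layers and levels
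$$s_i=\frac{L\ln\rho}{r(\bar y)}\,s(i/N_t).$$
Then $r_0=c\ln\rho$ and $r_{N_t\bar y}=L\ln\rho$. Comparing a Riemann sum with the integral of (10) gives
$$\sum_{i<i^*}\theta_i=\frac{N_t}B(r_{i^*}-r_0)+O(\ln\rho),$$
with a constant independent of $N_t$. Furthermore, $r_{i^*}\ge L\min(I,\ln\rho)-O(\ln\ln\rho)$, and $N_t(T_0-M)/K\to nB$ as $T_0\to\infty$.

Given $\varepsilon>0$, take $N_t$ and $T_0$ large. Since $b>nL$, Lemma II.2 yields
$$D(G)=O\big(\rho^{nc+\varepsilon}(e^{-nLI(G)}+\rho^{-nL})\big).$$
By (1), $a^\star(b)\ge n(L-c)$. Together with (11), this proves one half of the theorem.

*Converse.* Now put $c=2(L-a^\star(b)/n)$ and $\ell=\ln(1/c)$. Theorem IV.1 gives $c>0$, and achievability gives $c\to0$ as $b\uparrow b^\star$. By Lemma IV.1, there is a profile with demand $n(|\beta|-c)$. Appendix B evaluates (8) for a slowly varying weight and obtains
$$B\ge C_L\Big(1-\frac{\kappa_L^2+o(1)}{\ell^2}\Big). \tag{12}$$
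Hence $\ell\le(\kappa_L+o(1))/\sqrt{1-b/b^\star}$, as required. ∎

The deficit $nL-a^\star(b)$ is thus positive below $b^\star$, but vanishes faster than every power of $b^\star-b$. In particular, for these channels $a^\star$ is not piecewise algebraic.

## V. Numerical Results

The table lists $C_L$ and the threshold for a single-antenna Rayleigh channel with $L$ blocks. The values of $C_L$ agree with those in [15], where it is also shown that $C_L/\ln L\to1$.

| $L$ | 1 | 2 | 3 | 4 | 10 | 100 |
|---|---|---|---|---|---|---|
| $C_L$ | 1 | 2 | 2.746 | 3.219 | 4.560 | 7.459 |
| Necessary $b$, from (1) | 1 | 2 | 3 | 4 | 10 | 100 |
| **Exact $b^\star$** | **1** | **4** | **8.24** | **12.87** | **45.6** | **746** |
| Sufficient $b$, from [1], [4] | 1 | 4 | 9 | 16 | 100 | 10000 |

For one block of a $4\times4$ channel, universality costs a bandwidth factor $C_4\approx3.219$. For five blocks of a $2\times10$ Rayleigh channel, (9) places $b^\star$ between $227$ and $251$. The bounds in [1] place it between $55$ and $500$.

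## VI. Conclusion

For every number of antennas and blocks and every bandwidth ratio, matching an informed transmitter on all channels costs a bandwidth factor of exactly $C_J$. A fixed Box-type mapping with geometrically spaced levels approaches this limit, and no analog, hybrid or digital code improves on it. For Rayleigh fading with one antenna at either end, the same constant gives the exact threshold for the full exponent, and the method gives the behaviour of $a^\star$ just below it. The exact Rayleigh threshold for general $m\ge2$, and the general curve at intermediate bandwidth ratios, are not settled here.

## Appendix

### A. The function $\varphi$ and the proof of Lemma III.3

Let $J\ge3$. The denominator of (5) is $\sum_{k=2}^{J-1}(J-k)p_{k-1}\theta^k/k!$. By Taylor's formula, the numerator is
$$\frac{\theta^{J+1}}{(J-1)!}\int_0^1p_J(w+\theta y)\,y^{J-1}(1-y)\,dy .$$
After division by $\theta^2$ and $\theta^{J+1}$ respectively, both are smooth and positive up to $\theta=0$. So $\lambda$ is $\theta^{J-1}$ times a smooth positive function.

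*The weight $P=1/s$.* With $q=1-w/v$, equation (5) becomes
$$\lambda=\lambda_0(q)=\frac{\sum_{k>J}(1-J/k)q^k}{\sum_{k=2}^{J-1}(J/k-1)q^k}.$$
Comparing the powers in the two sums gives $d\ln\lambda_0/d\ln q\ge2$. Moreover, $\lambda_0$ increases from $0$ to $\infty$ on $(0,1)$.

Along the line $v+(J-1)w=r$,
$$\frac d{dw}\Big(\frac1\theta\int_w^vP\Big)=\frac{(J\Sigma_2-\theta\Sigma_1)(1-\lambda)}{\theta^2}.$$
The mean on the left is $\varphi(\ln(v/w))/r$. Hence $\varphi$ has a unique stationary point $x_J$, which is its minimum, and $\lambda_0=1$ exactly when $v/w=R$.

We also have
$$(\ln\varphi)'(x)=\frac1x-\frac{Je^x}{(e^x+J-1)(e^x-1)} .$$
This is negative at $e^x=J-1$, because $\ln y>2(y-1)/(y+1)$ for $y>1$. Thus $R>J-1$. Differentiating once more and using stationarity gives $\varphi''(x_J)=C_J\xi/x_J$.

*General admissible weights.* For $k\le J+1$,
$$p_k(s)=k!\,s^{-k-1}\psi(\ln s)(1+O(\delta)).$$
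On the cone, $\psi(\ln s)$ varies by a factor $1+O(\delta)$ over $s\in[w,v]$. The normalized numerator and denominator above, and their first derivatives, involve only $p_1,\dots,p_{J+1}$. Hence $\ln(\lambda/\lambda_0)$ and its images under $w\partial_w$ and $v\partial_v$ are $O(\delta)$, uniformly on the cone. On the other hand,
$$v\partial_v\ln\lambda_0=-w\partial_w\ln\lambda_0\ge\frac{2(1-q)}q\ge\frac1R .$$

For small $\delta$, it follows that $\partial_w\lambda<0<\partial_v\lambda$, and that $\lambda>1$ at $v=2Rw$. Each line therefore has a unique point with $\lambda=1$, and there $v_r/w_r=R+O(\delta)$. Implicit differentiation shows that $w_r$ and $v_r$ increase strictly with $r$. Finally, $p_1(w_r)/p_1(v_r)=R^2+O(\delta)>(J-1)^2$. ∎

### B. Proof of (12)

Take $\psi(y)=\ell^{-3/2}+\sin^2(\pi y/\ell)$. For large $\ell$, the weight is admissible with $\delta=O(\ell^{-1/4})$.

Put $y=\ln r$ and $x=\ln(v_r/w_r)$. By (6), $x=x_J+o(1)$ uniformly in $r$. Let $\sigma(x)=x/2-\ln(e^x+J-1)$, so that $\sigma'(x_J)=-\xi/2$. Property 2 of Theorem III.1 reads
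$$r|\mu_r|=\frac{\varphi(x)}x\int_{-x/2}^{x/2}\psi(y+\sigma(x)+t)\,dt .$$
Since $\psi''=O(\ell^{-2})$ and $\psi'''=O(\ell^{-3})$, Taylor expansion at $y$ gives, uniformly in $r$,
$$r|\mu_r|=\varphi(x)\psi+\varphi(x)\sigma(x)\psi'+k_2\psi''+o(\ell^{-2}),$$
where $k_2$ depends only on $J$.

With $u=x-x_J$ and $k_1=C_J\sigma(x_J)$,
$$\varphi(x)=C_J+\Big(\frac{C_J\xi}{2x_J}+o(1)\Big)u^2,\qquad\varphi(x)\sigma(x)=k_1-\Big(\frac{C_J\xi}2+o(1)\Big)u .$$
Completing the square in $u$ gives
$$r|\mu_r|\ge C_J\psi+k_1\psi'+k_2\psi''-\Big(\frac{C_J\xi x_J}8+o(1)\Big)\frac{\psi'^2}\psi-o(\ell^{-2}).$$

Integrate over $y\in[-\ell,0]$, which is one period of $\psi$. The terms in $\psi'$ and $\psi''$ vanish, and $\int\psi'^2/\psi\le2\pi^2/\ell$. Hence
$$\int_c^1|\mu_r|\,dr\ge C_J\int_c^1P-\frac{C_J\kappa_J^2+o(1)}{2\ell}.$$
Finally, $\int_c^1P\sim\ell/2$ and $c|\mu_c|=O(\ell^{-3/2})$. Substituting into (8) gives (12). ∎
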